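\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Bounding the number of characters in terms of a prime power]{Bounding the number of characters of a group or a block in terms of a prime power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mar\'oti and Simion proved that a finite group of order divisible by $p^2$ has at least $cp$ conjugacy classes. Here the dependence on an arbitrary power of $p$ is determined in the abelian case, for groups and for blocks. Using the recent proof of Alperin's weight conjecture, it is shown that a $p$-block with $k$ irreducible characters and abelian defect group $D$ satisfies $|D|\leq k^{c\log k}$. Apart from the constant this is best possible for every $p$, so it is the optimal bound in Brauer's Problem 21 for abelian defect groups. For finite groups whose Sylow $p$-subgroup $P$ satisfies $|P:P'|=p^a$, the logarithm of the least possible number of irreducible characters of $p'$-degree is found up to a constant factor, for all $p$ and $a$. The minimum of this number over all primes is $\exp((2\pi/\sqrt3+o(1))a^{3/4})$.
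\end{abstract}
\maketitle

\section{Introduction}

For a finite group $G$ write $k(G)$ for its class number, and for a $p$-block $B$ of $G$ write $k(B)$ for the number of complex irreducible characters in $B$. Problems 3 and 21 of Brauer \cite{Brauer} ask for lower bounds for these numbers in terms of $|G|$ and of the order of a defect group $D$ of $B$. Throughout, $\log$ is the logarithm to base $2$.

Bounds involving only the prime $p$ are well understood. Following H\'ethelyi and K\"ulshammer \cite{HK}, Mar\'oti \cite{M16} proved that $k(G)\geq 2\sqrt{p-1}$ when $p$ divides $|G|$. Malle and Mar\'oti \cite{MM} obtained the same bound for the number $|\Irr_{p'}(G)|$ of irreducible characters of degree prime to $p$, and Fan \cite{Fan} has recently obtained it for all blocks of positive defect. Mar\'oti and Simion \cite{MS}, extending \cite{HK2}, showed that $k(G)\geq cp$ when $p^2$ divides $|G|$.

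Much less is known for higher powers of $p$. The order of $D$ was bounded in terms of $k(B)$ by K\"ulshammer \cite{K90} for $p$-solvable groups, by Moret\'o, Rizo and Schaeffer Fry \cite{MRS} for principal blocks, and by Fan \cite{Fan} in general. Fan's bound is doubly exponential in $k(B)$. For abelian $D$ one might hope for a polynomial bound. Keller \cite{Keller} proved one for solvable groups with trivial Frattini subgroup, and Zeng and Zhang proved one for normal abelian $D$ with cyclic inertial quotient (see \cite[Section 1]{Fan}). Our first result gives the true order of growth, which is not polynomial.

\begin{theorem}\label{blocks}
There exists a constant $c$ such that
$$|Z(D)|\leq k(B)^{c\log k(B)}$$
for every block $B$ of a finite group with defect group $D$. On the other hand, for every prime $p$ there are $p$-blocks $B$ of solvable groups with arbitrarily large elementary abelian defect groups $D$ such that $|D|\geq \frac12 k(B)^{(\log k(B))/2}$.
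\end{theorem}

The upper bound uses the blockwise Alperin weight conjecture, proved in the preprint \cite{AWC}, at one step in Section \ref{proof1}. Independently of \cite{AWC}, we prove that $|D:D'|\leq k_0(B)^{c\log k_0(B)}$ if $p=2$, if $G$ is $p$-solvable, or if $D$ is normal. Here $k_0(B)$ is the number of characters of height zero in $B$.

Put $\mu(p)=\min\{e+(p-1)/e : e\mid p-1\}$, so that $2\sqrt{p-1}\leq\mu(p)\leq p$. For all $p$ and $d$ we construct a block of defect $d$ with $2^{d-1}\mu(p)$ characters. Since $\mu(p)=(2+o(1))\sqrt p$ for infinitely many primes, the theorem of \cite{MS} does not extend to blocks.

For groups the answer is different. Let $f(p,a)$ be the least value of $|\Irr_{p'}(G)|$ over all finite groups $G$ whose Sylow $p$-subgroup $P$ satisfies $|P:P'|=p^a$. We will see that it is also the least value of $k(G)$ over these groups. With $\mu=\mu(p)$ put
$$
g(p,a)=\begin{cases} a\log(2\mu/a)&\text{if } a\leq\mu,\\ \sqrt{a\mu}&\text{if }\mu\leq a\leq p,\\ a\sqrt{\mu/p}&\text{if } a\geq p.\end{cases}
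$$

\begin{theorem}\label{groups}
There exists a constant $c>0$ such that
$$c\,g(p,a)\leq\log f(p,a)\leq c^{-1}g(p,a)$$
for all primes $p$ and all $a\geq1$. Moreover, as $a\to\infty$,
$$\min_p f(p,a)=\exp\Big(\Big(\frac{2\pi}{\sqrt3}+o(1)\Big)a^{3/4}\Big).$$
\end{theorem}

Theorem \ref{groups} uses the McKay conjecture, proved by Cabanes and Sp\"ath \cite{CS}. Its core is a lower bound for $k(VE)$ where $E$ acts coprimely on a vector space $V$. The closest earlier estimate that we know is $\log|V|=O_\epsilon((\log k(VE))^{2+\epsilon})$, which comes from combining \cite{Keller} with the work of Baumeister, Mar\'oti and Tong-Viet \cite{BMT}. Our treatment of primitive linear groups follows \cite[Section 2]{MS}, and Lemma \ref{clifford} extends a reduction used in \cite[Proposition 2.2]{Fan}. Both theorems depend on the classification of finite simple groups.

Finally, $Z(D)$ and $P/P'$ cannot be replaced by $D$ and $P$, since there are groups of order $p^p$ with fewer than $p^3$ classes \cite{KLG}. We do not determine the optimal bound for non-abelian defect groups.

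\section{Permutation groups}

This section is devoted to Proposition \ref{subsets}. The letter $C$ stands for an absolute constant which may change from one occurrence to the next. We need three known facts.
\begin{itemize}
\item[(P1)] A primitive group $P$ of degree $e$ not containing $\Alt(e)$ has order less than $50e^{\sqrt e}$ \cite[Corollary 1.1]{M02}. Thus $\log|P|\leq Ce^{3/4}$.
\item[(P2)] A permutation group of degree $m$ and of order prime to $p$ has order at most $(2p)^m$ \cite[Corollary 1.5]{M02}.
\item[(P3)] A permutation group of degree $m$ with no alternating composition factor of degree larger than $u\geq4$ has at least $2^{m/(Cu)}$ orbits on subsets \cite{BP}.
\end{itemize}

Fix an integer $t_0$ which is large compared with all the constants $C$. An \emph{atom} of a finite group $T$ is a subnormal subgroup $N$ with a unique maximal normal subgroup, the quotient being $\Alt(t)$ for some $t=t(N)\geq t_0$. The following properties go back to Wielandt \cite{Wielandt}.
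\begin{itemize}
\item[(A1)] The atoms correspond bijectively to the factors $T_i/T_{i+1}\cong\Alt(t)$, $t\geq t_0$, of a composition series. The atom attached to such a factor is the smallest subnormal supplement to $T_{i+1}$ in $T_i$.
\item[(A2)] Two atoms with the same non-trivial image under a homomorphism, defined on a subgroup containing both, are equal.
\item[(A3)] A subnormal subgroup either contains or normalizes a given atom.
\end{itemize}

Now let $T\leq\Sym(\Omega)$ with $|\Omega|=m$. Let $d(N)$ be the number of points moved by an atom $N$. We call $N$ \emph{small} if $d(N)\leq t(N)^{1.1}$.

\begin{lemma}\label{small}
Let $N$ be a small atom with support $\Sigma$, and put $t=t(N)$. Then $\Sigma$ has a partition $\Delta_1,\dots,\Delta_t$ into sets of size at most $t^{0.1}$ which are permuted by $N$ as $\Alt(t)$. Each element of $T$ either preserves this partition or maps $\Sigma$ to a set disjoint from $\Sigma$.
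\end{lemma}

\begin{proof}
Consider the action of $N$ on a maximal system of imprimitivity in a non-trivial orbit. It has degree at most $t^{1.1}$ and its only simple quotient is $\Alt(t)$. By (P1) it is the natural action of $\Alt(t)$. So there is an $N$-map from $\Sigma$ onto $\{1,\dots,t\}$. This map is unique, because a subgroup of index less than $t(t-1)$ in $\Alt(t)$ fixes at most one letter. Its fibres $\Delta_i$ are therefore permuted by the normalizer of $N$.

Let $N_1$ be a conjugate of $N$ whose support meets $\Sigma$. It normalizes $N$ by (A3) and acts non-trivially on $\Sigma$. As $|\Delta_i|<t$, it induces $\Alt(t)$ on the $\Delta_i$. Hence $N_1=N$ by (A2).
\end{proof}

On each orbit of $T$ choose a maximal chain of invariant partitions, starting with the partition into points. The parts will be called \emph{cells}. A cell $W$ which is not a point is a union of $e_W\geq2$ cells of the preceding partition, its \emph{children}, each of size $b_W$. The stabilizer of $W$ induces a primitive group $P_W$ on the children.

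\begin{proposition}\label{subsets}
There exists a constant $c_1>0$ such that if $T$ has no small atom, then $T$ has at least $2^{c_1m}$ orbits on the subsets of $\Omega$.
\end{proposition}

\begin{proof}
Call a cell $W$ \emph{steep} if $P_W\geq\Alt(e_W)$ and $e_W\geq\max\{t_0,b_W^{100}\}$. A \emph{base cell} is a cell which is maximal subject to containing no steep cell, itself included. Let $2^{\lambda(W)}$ be the number of orbits of the stabilizer of $W$ on the subsets of $W$. Then $\lambda(W)\geq1$.

We first show that $\lambda(W)\geq c_0|W|$ if $W$ contains no steep cell, where $c_0>0$ depends only on $t_0$. If $W'$ is a child of $W$, then
\begin{equation}\label{rec}
\lambda(W)\geq e_W\lambda(W')-\log|P_W|\geq e_W\big(\lambda(W')-C\log(t_0b_W)\big).
\end{equation}
By (P1), the alternating composition factors of the group induced on $W'$ have degree at most $\max\{t_0,Cb_W^{100/101}\}$. So $\lambda(W')\geq b_W^{1/101}/(Ct_0)$ by (P3). Hence there is $b_0$, depending only on $t_0$, such that
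$$\lambda(W)/|W|\geq(1-b_W^{-1/200})\,\lambda(W')/|W'|\qquad\text{if } b_W\geq b_0.$$
Suppose that $b_W<b_0$. Then either $|W|$ is bounded in terms of $t_0$, or $\log|P_W|\leq e_W/2$ by (P1), in which case $\lambda(W)\geq|W|/(2b_0)$ by \eqref{rec}. Since $b_W$ at least doubles at each step of a chain, the claim follows.

Say that an atom $N$ \emph{acts at} a cell $W$ if it stabilizes $W$ and has non-trivial image in $P_W$. It acts at the smallest cell containing any one of its non-trivial orbits. So $d(N)\leq\sum|W|$, the sum being over the cells at which $N$ acts. By (A1) and (A2), the atoms acting at $W$ correspond to distinct composition factors of $P_W$. By (P1) they satisfy $\sum t(N)^{3/4}\leq Ce_W^{3/4}$. Therefore
$$\sum_N t(N)^{3/4}d(N)^{1/4}\leq C\sum_W|W|^{1/4}e_W^{3/4}=C\sum_W|W|\,b_W^{-3/4}\leq Cm.$$
As no atom is small, each term on the left is at least $t(N)^{1.025}$. Since $t_0$ is large,
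\begin{equation}\label{half}
\sum_Nt(N)^{1.02}\leq m/2.
\end{equation}

We now delete orbits from $\Omega$. As long as some atom $N$ acts at one or more, but fewer than $t(N)^{0.01}$, of the remaining steep cells, delete the orbits containing these cells. Each of these cells has size at most $t(N)^{1.01}$. So at most $t(N)^{1.02}$ points are lost for each conjugate of $N$, and no conjugate of $N$ is used again. By \eqref{half} we are left with an invariant set $\Gamma$ of size at least $m/2$.

From now on all cells lie in $\Gamma$. Let $h$ be the number of base cells and let $K$ be the intersection of their stabilizers. We claim that $\log|T:K|\leq h/2$. Pass from $T$ to $K$ through normal subgroups, working from large cells to small ones and taking at each step the kernel of the action on the children of one $T$-orbit of cells. The corresponding factor embeds in $\prod P_W$, and its projections are normal subgroups of the $P_W$.

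Let $W$ properly contain a base cell and suppose that $W$ is not steep. A child of $W$ contains a steep cell, so it consists of $n\geq t_0$ base cells, and $b_W\leq n^2$. Thus $\log|P_W|\leq Ce_W\log n$, which is $C(\log n)/n$ for each base cell in $W$. Since $n$ at least doubles along a chain, all such cells together contribute at most $Ch(\log t_0)/t_0\leq h/4$ to $\log|T:K|$.

For an orbit of steep cells, the derived subgroup of the factor is a direct power of $\Alt(e_W)$, of index at most $2$ for each cell. Each of its simple factors corresponds to an atom acting at a steep cell. Such an atom $N$ acts at no fewer than $t(N)^{0.01}$ steep cells, and at most one atom acts at any steep cell. So the steep cells contribute at most
$$\sum_{W\text{ steep}}\big(1+e_W^{0.99}\log e_W\big)\leq\frac18\sum_{W\text{ steep}}e_W\leq\frac h4.$$
This proves the claim. The logarithm of the number of orbits of $T$ on subsets is therefore at least
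$$\sum_{W\text{ base}}\lambda(W)-\frac h2\geq\frac12\sum_{W\text{ base}}\lambda(W)\geq\frac{c_0m}{4}.\qedhere$$
\end{proof}

\section{Affine groups}

The goal of this section is Proposition \ref{twisted}. For a finite group $G$, a class $\alpha\in H^2(G,\mathbb C^\times)$ and a subgroup $H$, let $\Irr_\alpha(H)$ be the set of irreducible projective characters of $H$ for a fixed cocycle representing $\alpha$. Put $k_\alpha(H)=|\Irr_\alpha(H)|$. This is the number of $\alpha$-regular classes of $H$. We often use the standard inequality
\begin{equation}\label{index}
k_\alpha(H)\leq|G:H|\,k_\alpha(G).
\end{equation}
In particular $k_\alpha(G)\geq|A|^2/|G|$ if $A$ is an abelian subgroup on which $\alpha$ is trivial.

Let $E$ be a $p'$-group acting, not necessarily faithfully, on an abelian $p$-group $V$. Let $\alpha\in H^2(E,\mathbb C^\times)$, inflated to the semidirect product $VE$. Every subgroup of $E$ has equally many fixed points on $V$, on $\Irr(V)$ and on $\bigoplus_ip^iV/p^{i+1}V$, so these three $E$-sets are isomorphic. By Clifford theory,
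\begin{equation}\label{sum}
k_\alpha(VE)=\sum_{v\in V/E}k_\alpha(E_v).
\end{equation}
Thus we may always assume that $V$ is a vector space over $\F_p$. The number $n(E,V)$ of orbits of $E$ on $V$ is at most $k_\alpha(VE)$. If $E$ is abelian, then
\begin{equation}\label{abelian}
k(VE)\geq\max\{|E|,|V|/|E|\}\geq|V|^{1/2}.
\end{equation}

\begin{lemma}\label{clifford}
Let $V=V'\oplus V''$ as an $E$-module and let $N\trianglelefteq E$ centralize $V''$. Let $\nu$ be the number of orbits of $E$ on $\Irr_\alpha(V'N)$. Then $k_\alpha(VE)\geq\nu\,k_\beta(V''F)$ for some $F\leq E/N$ and some $\beta\in H^2(F,\mathbb C^\times)$.
\end{lemma}

\begin{proof}
The subgroup $V'N$ is normal in $VE$. A character $\theta\in\Irr_\alpha(V'N)$ has inertia group $VE_\theta$, and its projective extension to this group may be taken to be trivial on $V''$. So the number of characters above the orbit of $\theta$ is $k_\beta(V''F)$, where $F=E_\theta/N$ and $\beta$ is inflated from $F$. Choose $\theta$ for which this number is least.
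\end{proof}

\begin{lemma}\label{primitive}
Let $H\leq\GL(U)$ be an irreducible primitive $p'$-group. Then $H$ normalizes a field $\F_q\subseteq\mathrm{End}(U)$ such that
$$|H:H\cap\F_q^\times|\leq(\log_pq)\,2^{C\log^2(2d)}\sigma^d,$$
where $d=\dim_{\F_q}U$ and $\sigma=\max\{1,\min\{p,d+1\}/\mathrm e\}$, with $\mathrm e=2.718\dots$
\end{lemma}

\begin{proof}
Normal subgroups of $H$ act homogeneously on $U$. So a maximal abelian normal subgroup $Z$ spans a field $\F_q$, and $H_0=C_H(Z)$ has index at most $\log_pq$. Every characteristic abelian subgroup of the Fitting subgroup $R$ of $H_0$ lies in $Z$. Hence $R$ has class at most $2$ and center $Z$. Let $S_1,\dots,S_s$ be the simple quotients of the components of $H_0$. An absolutely irreducible constituent of $U$ for $F^*(H_0)$ is faithful. Its degree is $d_0d_1\cdots d_s\leq d$, where $d_0^2=|R:Z|$ and $d_i\geq2$ is the degree of a projective representation of $S_i$.

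The group $H_0/Z$ acts faithfully on $F^*(H_0)$, so
$$|H_0:Z|\leq 2^{C\log^2(2d_0)}\,s!\prod_i|\mathrm{Aut}(S_i)|.$$
Each $S_i$ is a $p'$-group. By the degree bounds of Landazuri and Seitz \cite{LS}, we have $\log|\mathrm{Aut}(S_i)|\leq C\log^2d_i$ unless $S_i=\Alt(t)$ with $t\geq8$. In that case $t\leq\min\{p,d_i+1\}$, and $t!\leq t^2(t/\mathrm e)^{t-1}\leq t^2\sigma^{d_i}$. The lemma follows since $\sum_{i\geq1}d_i\leq d$.
\end{proof}

We may write $V=\bigoplus_{\omega\in\Omega}U_\omega$, where $E$ permutes the summands and the stabilizer of $U_\omega$ induces an irreducible primitive group $H_\omega$ on it. Apply Lemma \ref{primitive} to $H_\omega$ and put $y=q/\sigma$. Then $y\geq2$ and $q\leq y(d+1)$. Since $n(H_\omega,U_\omega)\geq q^d/|H_\omega|$, there is an absolute constant $d^*$ such that $n(H_\omega,U_\omega)\geq2p\,y^{d/2}$ whenever $d\geq d^*$. Call $U_\omega$ \emph{wide} if $d\geq d^*$ and \emph{narrow} otherwise. By (P2), the sum $V_w$ of the wide summands satisfies
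\begin{equation}\label{wide}
\log n(E,V_w)\geq\frac12\sum_{U_\omega\text{ wide}}d_\omega\log(q_\omega/\sigma_\omega).
\end{equation}
If $U_\omega$ is narrow, then the field scalars in $H_\omega$ form a cyclic subgroup of index at most $C\dim_{\F_p}U_\omega$, and the non-abelian simple sections of $H_\omega$ have order at most $C$.

\begin{lemma}\label{wreath}
Let $t\geq15$ and let $H\leq\GL(W)$ permute the summands of $W=W_1\oplus\dots\oplus W_t$ as $\Alt(t)$ or $\Sym(t)$. Let $X$ be the group induced on $W_1$ by its stabilizer, and assume that $\Alt(\lfloor t/3\rfloor)$ is not a section of $X$. Let $J$ be the smallest normal subgroup of $H$ inducing at least $\Alt(t)$. Then the $W_i$ can be identified with $W_1$ so that $J=(Y\wr\Alt(t))'$ for some $Y\leq X$. Moreover $|H:J|\leq2|X|$.
\end{lemma}

\begin{proof}
The normal subgroups inducing at least $\Alt(t)$ are closed under taking commutators, so $J$ exists and is perfect. The support of an element is the set of those $i$ for which it is not the identity on $W_i$. An element of $J$ is \emph{short} if it induces a $3$-cycle and has support of size $3$.

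Let $I$ be a set of $\lfloor t/3\rfloor$ indices. By the hypothesis on $X$, the elements of $J$ with support in $I$ induce $\Alt(I)$. Take two such sets with exactly one common index, and elements supported in them which move this index. Their commutator is short. By conjugation, every $3$-cycle is induced by a short element. By minimality, the short elements generate $J$.

Let $Y$ be the set of maps induced on $W_1$ by the elements of $J$ which stabilize $W_1$ and have support of size at most $9$. Let $x$ be such an element, inducing $y$. Let $j,l\neq1$ lie outside its support, and let $\tau$ be a short element inducing $(1\,j\,l)$. Then $x(x^\tau)^{-1}$ induces $y$ and has support in $\{1,j\}$. It follows that $Y$ is a group. Repeating the argument, we see that for every $j\neq1$ each $y\in Y$ is induced by an element with support in $\{1,j\}$.

Put $\tau_1=1$, and for $i>1$ identify $W_1$ with $W_i$ by a short element $\tau_i$. If a short element $\tau$ maps $W_i$ to $W_j$, then $\tau_i\tau\tau_j^{-1}$ induces an element of $Y$. So $J\leq Y\wr\Alt(t)$, and hence $J\leq(Y\wr\Alt(t))'$. For $i\neq j$, the group $J\cap Y^t$ has elements with support in $\{i,j\}$ and arbitrary $i$-th coordinate. So it projects onto the first $t-1$ coordinates. Taking commutators, it also contains $(Y')^t$. Thus $J$ has index at most $|Y:Y'|$ in $Y\wr\Alt(t)$, and so it is the derived subgroup.

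Finally, let $(x_1,\dots,x_t)\in H$ stabilize all summands. Its commutators with $\Alt(t)$ lie in $J$, so $x_i\in x_1Y$ for all $i$. Hence $|H|\leq|X||Y|^{t-1}t!\leq2|X||J|$.
\end{proof}

\begin{lemma}\label{count}
There exist constants $p_0$ and $c_2>0$ with the following property. Let $p\geq p_0$, $t_0\leq t<p$ and $b\leq t^{0.1}$. Let $U$ be a sum of $b$ narrow summands $U_\omega$, and let $X$ be a group induced on $U$ by a subgroup of $E$. Let $Y\leq X$ satisfy $n(Y,U)\geq2^{c_1b}$, and put $J=(Y\wr\Alt(t))'$. Then, for every $\alpha\in H^2(J,\mathbb C^\times)$,
$$\log k_\alpha(U^tJ)\geq\log(4p|X|)+c_2\sqrt{t\log|U|}.$$
\end{lemma}

\begin{proof}
Let $U_0$ be a largest summand of $U$ and put $Q=|U_0|$. Then $Q\geq p>t$ and
\begin{equation}\label{X}
\log(4p|X|)\leq Cb\log Q.
\end{equation}
We take $p_0$ large in terms of $t_0$ and $c_1$.

Let $\pi\in\Alt(t)\leq J$ have $r\geq12$ cycles, fixed points included. Its centralizer in $U^t$ is $U^r$, and its centralizer $J_\pi$ in $J\cap Y^t$ is a subgroup of $Y^r$. Hence
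\begin{equation}\label{first}
k_\alpha(U^rJ_\pi)\geq n(Y,U)^r\geq2^{c_1br}.
\end{equation}
We claim that
\begin{equation}\label{second}
k_\alpha(U^rJ_\pi)\geq Q^{r/3}\qquad\text{if }b^2\leq\log Q.
\end{equation}
Let $A$ be the subgroup of $Y$ acting on each summand of $U$ by field scalars. Then $|Y:A|\leq b!(C\log Q)^b\leq Q^{1/12}/4$. Let $u\in U$ have zero component in $U_0$ and non-zero components in the other summands. Its stabilizer $Z=A_u$ is cyclic. If $|Z|\leq Q^{1/2}$, then the vectors in $u+U_0$ lie in at least $Q^{1/2}$ orbits of $A$. So $n(Y,U)\geq Q^{1/3}$, and \eqref{second} follows.

Let $|Z|>Q^{1/2}$ and write $Z=\langle z\rangle$. The group $J$ contains $Z_0=\{(z_i)\in Z^t:\prod z_i=1\}$. The commutator form of $\alpha$ on $Z_0$ is alternating and $\Alt(t)$-invariant. The group $Z_0$ is generated by the $t-1$ elements with first coordinate $z$ and one other coordinate $z^{-1}$. Any two of these are interchanged by an even permutation. So the form takes only the values $\pm1$, and $\alpha$ is trivial on the squares in $Z_0$. The squares in $C_{Z_0}(\pi)$ form a group of order at least $|Z|^{r-1}/2^r$. It lies in the stabilizer of $(u,\dots,u)$ in $J_\pi$, which has order at most $(|Y:A||Z|)^r$. By \eqref{sum} and \eqref{index},
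$$k_\alpha(U^rJ_\pi)\geq|Z|^{r-2}/(4|Y:A|)^r\geq Q^{r/3}.$$
This proves \eqref{second}.

Suppose first that $b^2\leq\log Q$ and $t\leq Q^{1/6}$. Taking $\pi=1$ gives $k_\alpha(U^tJ)\geq Q^{t/3}/t!\geq Q^{t/6}$. The lemma follows from \eqref{X} in this case.

In all other cases $t$ is large, because $p$ is, and $\log|Y|\leq Ct^{0.3}$. Put $x=\sqrt t/b\geq t^{0.4}$. At least $x/\log t$ primes in $(x,2x]$ do not divide $|Y|$. Choose between $b\sqrt t/5$ and $b\sqrt t/4$ disjoint cycles with these prime lengths, distributed as evenly as possible, so that the number of unused points is odd. This number is at least $t/2$. By Vinogradov's theorem it has at least $t^2/(C\log^3t)$ representations as a sum of three primes. At most $Ct^{3/2}$ of them involve a prime which divides $|Y|$ or is at most $2x$. Adding three cycles, we obtain $\pi\in\Alt(t)$ with $r\geq b\sqrt t/5$ cycles. All their lengths are primes larger than $x$ and not dividing $|Y|$. Each length occurs at most $M=b^2\log t$ times, and $M<x$.

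Let $O$ be the group generated by the cycles of $\pi$. The centralizer of $\pi$ in $U^tJ$ is $O\rtimes K$, where $|K|$ is prime to $|O|$ and $U^rJ_\pi$ has index at most $M^r$ in $K$. Since $\Alt(t)$ has Schur multiplier of order $2$, the class $\alpha$ is trivial on $O$. Commuting elements of coprime orders have commuting lifts to any central extension. So $\pi g$ is $\alpha$-regular in $U^tJ$ whenever $g$ is $\alpha$-regular in $K$. Two such elements $\pi g$ and $\pi g'$ are conjugate only if $g$ and $g'$ are conjugate in $K$. Therefore
$$k_\alpha(U^tJ)\geq k_\alpha(K)\geq M^{-r}k_\alpha(U^rJ_\pi).$$

If $b^2\leq\log Q$, then $M\leq\log^2Q$, and \eqref{second} gives $\log k_\alpha(U^tJ)\geq b\sqrt t(\log Q)/20$. If $b^2>\log Q$, then $b$ is large and $M\leq b^4$, and \eqref{first} gives $\log k_\alpha(U^tJ)\geq c_1b^2\sqrt t/10$. In the latter case $b\log Q\leq b^3\leq b^2t^{0.1}$. In both cases the lemma follows from \eqref{X} and $\log|U|\leq b\log Q$.
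\end{proof}

\begin{proposition}\label{twisted}
There exists a constant $c_3>0$ such that $\log k_\alpha(VE)\geq c_3\sqrt{\log|V|}$ whenever $E$ is a $p'$-group acting on an abelian $p$-group $V$ and $\alpha\in H^2(E,\mathbb C^\times)$.
\end{proposition}

\begin{proof}
Let $c_3$ be sufficiently small. Take a counterexample with $|V|$, and then $|E|$, minimal. We may assume that $V$ is a vector space. By Lemma \ref{clifford} with $V'=0$, the action is faithful. Put $L=\log k_\alpha(VE)\geq1$. Let $V'\neq0$, $V''$, $N$ and $\nu$ be as in Lemma \ref{clifford}. By minimality,
\begin{equation}\label{star}
\log\nu<c_3\Big(\sqrt{\log|V|}-\sqrt{\log|V''|}\Big)\leq\frac{c_3\log|V'|}{\sqrt{\log|V|}}<\frac{c_3^2\log|V'|}{L}.
\end{equation}
If $N=1$, then $\nu=n(E,V')$.

By \eqref{wide}, a wide summand has $d_\omega\leq2L$, and so $\log q_\omega\leq CL\log(q_\omega/\sigma_\omega)$. Thus $\log|V_w|\leq CL\log n(E,V_w)$. By \eqref{star} there are no wide summands.

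Put $m=|\Omega|$, so that $m\leq n(E,V)\leq2^L$. The elements of $E$ which act on $U_\omega$ as field scalars form a subgroup $E_1$ of index at most $Cm\log|U_\omega|$. Its image on $U_\omega$ is cyclic, and cyclic groups have trivial Schur multiplier. So $k_\alpha(U_\omega E_1)\geq|U_\omega|^{1/2}$ by Lemma \ref{clifford} and \eqref{abelian}. Now \eqref{index} and \eqref{sum} give $\log|U_\omega|\leq CL$. By \eqref{star}, $\log n(E,V)\leq Cc_3^2m$.

Let $T$ be the group induced by $E$ on $\Omega$. It has at most $n(E,V)$ orbits on subsets. As $c_3$ is small, (P3) shows that $p\geq p_0$, and Proposition \ref{subsets} shows that $T$ has a small atom. Choose one whose support $\Sigma$ has least size. Let $\Delta_1,\dots,\Delta_t$ be as in Lemma \ref{small}, of size $b$. Note that $t<p$. Put $W_i=\bigoplus_{\omega\in\Delta_i}U_\omega$ and $W=\bigoplus_iW_i$.

Lemma \ref{wreath} applies to the group induced on $W$ by the stabilizer $E_\Sigma$, and gives groups $X$, $Y$ and $J$. No $H_\omega$ involves $\Alt(t)$. So the subgroup of $E$ centralizing all $U_\omega$ with $\omega\notin\Sigma$ induces at least $\Alt(t)$ on the $W_i$. This subgroup is normal in $E_\Sigma$ and faithful on $W$. We may thus regard $J$ as a normal subgroup of $E_\Sigma$ which centralizes the summands outside $\Sigma$. By Lemma \ref{small}, the $s$ conjugates of $WJ$ under $E$ generate their direct product. This product has the form $V'N$ required in Lemma \ref{clifford}.

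The subgroup $Y'\times1\times\dots\times1$ of $J$ is subnormal in $E$. So a small atom of the group induced by $Y$ on $\Delta_1$ would be a small atom of $T$ with support in $\Delta_1$, contrary to the choice of $\Sigma$. By Proposition \ref{subsets}, $n(Y,W_1)\geq2^{c_1b}$. Hence Lemma \ref{count} applies.

Since $J$ is perfect, $C_E(W)$ acts trivially on $\Irr_\alpha(WJ)$. So $E_\Sigma$ has $\rho\geq k_\alpha(WJ)/(2|X|)$ orbits on this set. For the same reason $\Irr_\alpha(V'N)$ is the product of the $s$ conjugates of this set. By (P2), $\nu\geq(\rho/2p)^s$. Put $\lambda=\log(\rho/2p)$. Then $c_2\sqrt{\log|W|}\leq\lambda\leq L$ by Lemmas \ref{count} and \ref{clifford}. It follows that
$$\log\nu\geq s\lambda\geq s\lambda^2/L\geq c_2^2(\log|V'|)/L.$$
This contradicts \eqref{star}.
\end{proof}

\section{Proof of Theorem \ref{blocks}}\label{proof1}

Let $(D,b_D)$ be a maximal Brauer pair of $B$, let $N$ be its stabilizer and let $\theta$ be the canonical character of $DC_G(D)$ attached to it. The inertial quotient $E=N/DC_G(D)$ is a $p'$-group. Let $\alpha\in H^2(E,\mathbb C^\times)$ be the class associated with $\theta$ by Clifford theory.

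By Brauer's formula, $k(B)$ is the sum, over the conjugacy classes of $B$-subsections $(z,b_z)$, of the numbers $l(b_z)$ of irreducible Brauer characters of the blocks $b_z$ of $C_G(z)$. The $E$-orbits on $Z(D)$ give pairwise non-conjugate subsections, for which $b_z$ has defect group $D$. The theorem of \cite{AWC} states that the number of irreducible Brauer characters of any block equals the number of conjugacy classes of its weights. For $z\in Z(D)$, the weights of $b_z$ with first component $D$ correspond to the irreducible characters of $C_N(z)$ lying over $\theta$. There are $k_\alpha(E_z)$ of these. By \eqref{sum},
$$k(B)\geq\sum_{z\in Z(D)/E}k_\alpha(E_z)=k_\alpha(Z(D)E).$$
Proposition \ref{twisted} now gives the upper bound, with $c=c_3^{-2}$.

Next let $b$ be the Brauer correspondent of $B$ in $N_G(D)$. By \cite{K85} it is a matrix algebra over a twisted group algebra of $D\rtimes E$. So $k_0(b)=k_\beta((D/D')E)$ for some $\beta\in H^2(E,\mathbb C^\times)$. The Alperin--McKay equality $k_0(B)=k_0(b)$ holds if $p=2$ \cite{Ruhstorfer}, if $G$ is $p$-solvable \cite{OW}, and trivially if $D$ is normal. In these cases Proposition \ref{twisted} gives $|D:D'|\leq k_0(B)^{c\log k_0(B)}$, as stated in the Introduction.

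It remains to construct the examples.

\begin{lemma}\label{example}
Let $q$ be a power of $p$, let $q-1=uv$ with positive integers $u$ and $v$, and let $m\geq1$. Some solvable group has a $p$-block $B$ with defect group $\F_q^m$ and $k(B)=2^{m-1}(u+v)$.
\end{lemma}

\begin{proof}
Identify $\F_q^\times$ with $\mathbb Z/uv\mathbb Z$. Let $E$ be the group of those $x\in(\mathbb Z/uv\mathbb Z)^m$ for which $v$ divides $\sum x_i$, acting coordinatewise on $D=\F_q^m$. Let $\alpha$ be the class with commutator form
$$\langle x,y\rangle=\sum_{i<j}(x_iy_j-x_jy_i)\in\mathbb Z/uv\mathbb Z.$$
It is realized by a central extension $\widehat E$ of $E$ by a cyclic $p'$-group, together with a character $\zeta$ of the latter. Since $E$ acts faithfully, the characters of $D\rtimes\widehat E$ over $\zeta$ form a block $B$ with defect group $D$, and $k(B)=k_\alpha(DE)$.

We evaluate \eqref{sum}. For $H\leq E$, the number $k_\alpha(H)$ is the order of the radical of the form on $H$. The vectors with no zero coordinate form $v$ regular orbits. The vectors whose set of zero coordinates is a given set of size $s\geq1$ form a single orbit. Let $\varepsilon_1,\dots,\varepsilon_s$ be the corresponding standard basis vectors of $(\mathbb Z/uv\mathbb Z)^m$, in their natural order. The stabilizer is generated by $v\varepsilon_1$ and the differences $\varepsilon_{j+1}-\varepsilon_j$. An element $x$ of the stabilizer is orthogonal to all these differences if and only if $x=z(\varepsilon_1-\varepsilon_2+\varepsilon_3-\cdots)$ for some $z$.

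If $s$ is odd, then $\langle x,\varepsilon_1\rangle=0$, and $x\in E$ means that $v$ divides $z$. So the radical has order $u$. If $s$ is even, then $x\in E$ for all $z$, and $\langle x,v\varepsilon_1\rangle=vz$. So the radical has order $v$. Summing over the $2^m$ sets of coordinates gives the result.
\end{proof}

Take $q=p^{2w}$, $u=p^w-1$, $v=p^w+1$ and $m=\lceil w\log p\rceil$. Then $\log k(B)=m+w\log p$, and
$$\log|D|=2mw\log p\geq\tfrac12(\log k(B))^2-\tfrac12.$$
This completes the proof of Theorem \ref{blocks}. The blocks of defect $d$ with $2^{d-1}\mu(p)$ characters are obtained by taking $q=p$ and $m=d$.

\section{Proof of Theorem \ref{groups}}

By \cite{CS}, $|\Irr_{p'}(G)|=|\Irr_{p'}(N_G(P))|$, and the latter number is $k(N_G(P)/P')$. By \eqref{sum} it follows that $f(p,a)$ is the least value of $k(VE)$, where $E$ is a $p'$-group acting on $V=\F_p^a$. In particular $f(p,a)$ is also the least value of $k(G)$ subject to $|P:P'|=p^a$. Note that $g(p,a)/a$ is non-increasing in $a$, and that it lies between $p^{-1/4}$ and $\log(2p)$.

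If $k(X)=\rho\geq2$, then $k(X\wr\Sym(t))$ is the coefficient $\Pi(\rho,t)$ of $x^t$ in $\prod_{n\geq1}(1-x^n)^{-\rho}$. This is at least $\binom{\rho+t-1}{t}$ and at least $\Pi(1,\lfloor t/\rho\rfloor)^\rho$. The usual estimate of a coefficient by a value of the series gives $\ln\Pi(\rho,t)\leq\pi\sqrt{2\rho t/3}$. For $t\leq\rho$ the value at $x=t/(2\rho)$ gives $\Pi(\rho,t)\leq(C\rho/t)^t$. Together with the Hardy--Ramanujan formula for $\Pi(1,t)$, this shows that
\begin{equation}\label{multi}
\log\Pi(\rho,t)\asymp\begin{cases}t\log(2\rho/t)&\text{if }t\leq\rho,\\ \sqrt{\rho t}&\text{if }t\geq\rho,\end{cases}
\end{equation}
with absolute implied constants, and that
\begin{equation}\label{HR}
\ln\Pi(\rho,t)=(1+o(1))\,\pi\sqrt{2\rho t/3}\qquad\text{as }t/\rho\to\infty.
\end{equation}

We start with the upper bounds. Let $X=C_p\rtimes C_e$ with $e+(p-1)/e=\mu$, so that $k(X)=\mu$. For $a<p$ take $G=X\wr\Sym(a)$. For $a\geq p$ take a direct product of $\lceil a/(p-1)\rceil$ such wreath products, with degrees less than $p$ and adding up to $a$. By \eqref{multi}, $\log f(p,a)\leq Cg(p,a)$.

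By a theorem of Bombieri, Friedlander and Iwaniec \cite[Theorem 9]{BFI},
$$\sum_{e\leq y}\Big(\psi(x;e,1)-\frac{x}{\varphi(e)}\Big)=o(x)$$
uniformly for $y\leq x^{2/3}$, where $\psi$ is Chebyshev's function and $\varphi$ is Euler's function. Fix $\epsilon>0$ and take differences in $x$ and in $y$. For every large $a$ we obtain a prime $p\in(a,(1+\epsilon)a]$ such that $p-1$ has a divisor in $(\sqrt a,(1+\epsilon)\sqrt a]$. Then $\mu(p)\leq2(1+\epsilon)\sqrt a$, and so
$$\ln f(p,a)\leq\ln\Pi(\mu,a)\leq(1+\epsilon)\frac{2\pi}{\sqrt3}\,a^{3/4}.$$

We turn to the lower bounds. Let $E$ be a $p'$-group acting on $V=\F_p^a$ and put $L=\log k(VE)$. All dimensions are over $\F_p$. Decompose $V$ as in Section 3. Since $\sigma_\omega\leq\min\{p/2,a\}$, inequality \eqref{wide} gives
\begin{equation}\label{wide2}
L\geq\tfrac12\max\{1,\log(p/a)\}\dim V_w\geq\frac{g(p,a)}{4a}\dim V_w.
\end{equation}
Let $F\leq E$ induce the permutation group $S$ on a set $\Omega'$ of narrow summands, and let $V'$ be their sum. Apply \eqref{abelian} to the subgroup acting on each of these summands by field scalars. With \eqref{index} this gives
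\begin{equation}\label{crude}
k(VF)\geq\frac{|V'|^{1/2}}{|S|\prod_{\omega\in\Omega'}(C\dim U_\omega)}.
\end{equation}

Suppose that $p$ is bounded. By \eqref{wide2}, \eqref{crude} and (P2), the summands of dimension larger than some constant have total dimension $O(L)$. By (P3) there are only $O(L)$ summands. So $a=O(L)$, as required. From now on $p$ is large.

\begin{lemma}\label{structure}
There are integers $b_j\leq20$ and $t_j$ with $p^{0.3}\leq t_j\leq\min\{a,p\}$, and groups $X_j=\F_p^{b_j}\rtimes Y_j$ with $Y_j\leq\GL_{b_j}(p)$, such that
$$\sum_jb_jt_j\geq a-\dim V_w-\frac{CL}{\log p}-\frac{Ca}{p^{0.3}},\qquad L\geq\sum_j\log\Pi(k(X_j),t_j)-\frac{Ca\log p}{p^{0.3}}.$$
\end{lemma}

\begin{proof}
Choose cells, as in Section 2, for the action of $E$ on the narrow summands. Identify each cell with the sum of its members. Call a cell $W$ \emph{special} if $P_W\geq\Alt(e_W)$, if $e_W\geq p^{0.3}$ and if its children have dimension at most $20$. Distinct special cells are disjoint, so there are $s\leq ap^{-0.3}$ of them.

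Consider an orbit with no special cell. The group induced on it has order at most $\prod_W|P_W|$. By (P2), the cells whose children have dimension larger than $20$ contribute at most $0.1\log(2p)$ per dimension to the logarithm of this product. The other cells lie in at most five partitions of the chain, and $e_W\leq20$ in all but the last of these. By (P1) they contribute at most $0.3\log p+C$ per dimension. By \eqref{crude}, the orbits with no special cell have total dimension at most $CL/\log p$.

Let $E_0$ be the intersection of the stabilizers of the special cells. Then $\log k(VE_0)\leq L_0:=L+s\log(2p)$. On the children of a special cell, $E_0$ either acts trivially or induces at least the alternating group. So the derived subgroup of the group induced on all these children is a direct product of diagonally embedded groups $\Alt(t_j)$. Each factor matches up the children of the cells on which it acts. Adding matched children, we obtain an $E_0$-submodule $W^{(j)}$ which is a sum of $t_j$ subspaces of some dimension $b_j$, permuted by $E_0$.

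Let $V'$ be the sum of the $W^{(j)}$ with $b_j>20$ and of the special cells whose children are all stabilized by $E_0$. The group induced by $E_0$ on the summands $U_\omega\leq V'$ has order at most $(Cp^{1/20})^{\dim V'}$. So $\dim V'\leq CL_0/\log p$ by \eqref{crude}. Keep only the indices $j$ with $b_j\leq20$. The first inequality follows.

Let $E_1$ be the group induced by $E_0$ on $\bigoplus_jW^{(j)}$. By Jordan's theorem, a $p'$-subgroup of $\GL_{20}(p)$ involves no alternating group of large degree. So the subgroup of $E_1$ centralizing all $W^{(i)}$ with $i\neq j$ still induces $\Alt(t_j)$. By Lemma \ref{wreath} it contains $J_j=(Y_j\wr\Alt(t_j))'$ for some $Y_j$, and $\prod_jJ_j$ has index at most $p^{Cs}$ in $E_1$. Also $W^{(j)}J_j$ has index at most $p^C$ in $X_j\wr\Sym(t_j)$. The class numbers of a group and a subgroup differ by a factor at most the index, so the second inequality follows.
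\end{proof}

If $b_j=1$, then $k(X_j)\geq\mu$. If $b_j\geq2$, then $k(X_j)\geq p/C\geq\mu/C$ by the theorem of Mar\'oti and Simion \cite{MS}. In both cases \eqref{multi} gives
$$\log\Pi(k(X_j),t_j)\geq g(p,t_j)/C\geq t_j\,g(p,a)/(Ca).$$
Suppose that $L\leq\epsilon g(p,a)$ for a small constant $\epsilon$. Then $\sum_jb_jt_j\geq a/2$ by \eqref{wide2} and Lemma \ref{structure}. Hence $L\geq g(p,a)/C-Cap^{-0.3}\log p$. Since $g(p,a)\geq ap^{-1/4}$ and $p$ is large, $L\geq g(p,a)/C$. This proves the first assertion of Theorem \ref{groups}.

For the second assertion let $a\to\infty$. We may assume that $L\leq Ca^{3/4}$. By the first assertion $a>\mu$, and then $g(p,a)\geq\max\{a^{1/2}p^{1/4},ap^{-1/4}\}$. So $a/C\leq p\leq Ca$. By \eqref{wide2} and Lemma \ref{structure},
$$\sum_jb_jt_j=(1-o(1))a,\qquad L\geq\sum_j\log\Pi(k(X_j),t_j)-o(a^{3/4}).$$
If $b_j\geq2$ or $t_j\leq p^{0.9}$, then $\log\Pi(k(X_j),t_j)\geq t_jp^{-0.2}/C$ by \eqref{multi}. These indices therefore contribute only $O(a^{0.95})$ to $\sum_jb_jt_j$. For the other indices, \eqref{HR} and the inequalities $k(X_j)\geq2\sqrt{p-1}$ and $t_j\leq\sqrt{ap}$ give
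$$\ln\Pi(k(X_j),t_j)\geq\Big(\frac{2\pi}{\sqrt3}-o(1)\Big)p^{1/4}t_j^{1/2}\geq\Big(\frac{2\pi}{\sqrt3}-o(1)\Big)t_j\,a^{-1/4}.$$
Summing over $j$, we obtain $\ln k(VE)\geq(2\pi/\sqrt3-o(1))a^{3/4}$. Theorem \ref{groups} is proved.

\end{document}
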